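\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}^2}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Localization domains with a prescribed eigenfunction]
{A Short Construction of Localization Domains with a Prescribed Eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos recently proved that, for each $\lambda\in(0,1)$, every small finite
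Hermite perturbation of the Gaussian is an eigenfunction, with eigenvalue
$\lambda$, of the time--frequency localization operator of a real-analytic
perturbation of a disk. We give a short proof. Green's formula writes the
eigenvalue equation as one contour integral built from Daubechies' disk
eigenvalues. This leads to one real equation on the circle, whose
linearization is a positive multiple of the identity. A solution satisfies
the eigenvalue equation up to an imaginary constant, and self-adjointness
forces that constant to vanish. The same argument covers infinite Hermite
expansions and weighted Bergman spaces.
\end{abstract}

\maketitle

\section{Introduction}

Which signals can be singled out by a region of the time--frequency plane?
Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$, and consider the \emph{short-time
Fourier transform} and the \emph{localization operator} of a measurable set
$U\subset\R^2$,
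\[
V_\varphi f(x,\omega)=\int_\R f(t)\varphi(t-x)e^{-2\pi i t\omega}\dd t,
\qquad
\cL_U=V_\varphi^*\mathbf 1_UV_\varphi .
\]
Daubechies \cite{Daubechies} showed that, for a centered disk, the
eigenfunctions of $\cL_U$ are the Hermite functions $h_0=\varphi,h_1,\dots$
Abreu and D\"orfler \cite{AD} began the study of the inverse problem, in which
an eigenfunction is given and $U$ is unknown, with a characterization of disks
by their Hermite eigenfunctions. The first general existence result for this
problem is due to Ramos \cite[Theorem~1]{Ramos}. It is the basis of the
inverse theory in that paper, where it is used to show that the stability
exponent of \cite{GGRT} is sharp. Our purpose is to give a simpler proof of
this existence theorem. We do not revisit the other results of \cite{Ramos}.

\subsection{Main results}

Throughout, $\lambda\in(0,1)$ is fixed, and $R>0$ is defined by
\[
1-e^{-\pi R^2}=\lambda .
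\]
We identify $(x,\omega)\in\R^2$ with $z=x-i\omega\in\C$. The first statement is
Ramos's theorem, with the phrase ``real-analytic perturbation of a disk''
spelled out.

\begin{theorem}[\cite{Ramos}]\label{thm:main}
Let $N\in\N$. There is $\varepsilon_0=\varepsilon_0(\lambda,N)>0$ such that,
for every $a\in\C^N$ with $\max_k|a_k|<\varepsilon_0$, the function
$f_a=h_0+\sum_{k=1}^Na_kh_k$ satisfies
\[
\cL_{U_a}f_a=\lambda f_a
\qquad\text{for a domain}\qquad
U_a=\{se^{i\theta}:\theta\in\R,\ 0\le s<\rho(a,\theta)\}.
\]
Here $\rho$ is positive, $2\pi$-periodic in $\theta$ and jointly real-analytic
in $(a,\theta)$, and $\rho(0,\cdot)\equiv R$.
\end{theorem}

In particular, $\rho(a,\cdot)-R=O(|a|)$ in every $C^m$ norm as $a\to0$. With
one further estimate, the proof also removes the restriction to finite sums.

\begin{theorem}\label{thm:infinite}
Let $0<r<R$. There is $\varepsilon=\varepsilon(\lambda,r)>0$ such that, if
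\begin{equation}\label{eq:norm}
\sum_{k\ge1}|a_k|\Bigl(\frac{k!}{\pi^kr^{2k}}\Bigr)^{1/2}<\varepsilon,
\end{equation}
then $f=h_0+\sum_{k\ge1}a_kh_k$ satisfies $\cL_Uf=\lambda f$ for a domain $U$
bounded by a real-analytic radial graph. The graph tends uniformly to the
circle $|z|=R$ as the sum in \eqref{eq:norm} tends to zero.
\end{theorem}

This statement fails for every $r>R$; see \S\ref{ssec:infinite}.

\subsection{Methods and central identity}

The Bargmann transform turns $h_k$ into a normalized monomial $e_k$. Let
$m_k(t)$ be the $k$th Daubechies eigenvalue of the disk $\{|z|^2<t\}$. Our
starting point is that, for \emph{any} smooth Jordan domain $U\ni0$,
\begin{equation}\label{eq:central}
\langle(\cL_U-\lambda)G,e_k\rangle
=\frac1{2\pi i}\oint_{\partial U}G(z)\,
\frac{m_k(|z|^2)-\lambda}{e_k(z)}\,\frac{\mathrm dz}{z}.
\end{equation}
To make $F=\sum a_ke_k$ an eigenfunction, it therefore suffices to find a curve
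on which $\sum\overline{a_k}(m_k(|z|^2)-\lambda)/e_k(z)$ is the boundary value
of a holomorphic function vanishing at the origin.

The proof in \cite[\S3]{Ramos} does not treat the eigenvalue equation directly.
It first applies a differential operator of order $N$, in order to obtain a
moment problem with a real density. After checking a compatibility condition
on a residue, it solves that problem by an implicit-function theorem. A second
Banach-space implicit-function theorem, with a loss in the width of
analyticity, produces the radial graph. Finally, the differential operator is
removed by comparing the growth of solutions of an ordinary differential
equation with the location of its characteristic roots. Two observations
shorten this route.

\smallskip
\noindent\emph{(a) The density need not be real.}
We apply \eqref{eq:central} to the original equation, and ask only that the
holomorphic extension be purely imaginary at the origin. That it vanishes
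there then follows because $\langle\cL_UF,F\rangle$ is real. The differential
operator, the auxiliary moment problem and the lemma on differential equations
all disappear.

\smallskip
\noindent\emph{(b) The unknown is the logarithm of the radius.}
In this variable, the equation for the Gaussian is pointwise, so the
linearization is a scalar. The curve is a radial graph from the start, and
neither a univalence argument nor a second Banach-space inversion is needed.

\subsection{Relation to the literature}

\noindent\emph{Inverse potential theory.}
Passing to the boundary with a $\bar\partial$-primitive, and perturbing a
holomorphic parametrization of that boundary, is the method of Cherednichenko
\cite{Ch73,Ch75}, as adapted in \cite{Ramos}. We keep this outline, and we take
from \cite{Ramos} the use of the implicit-function theorem in a weighted Wiener
algebra. Observation (a) replaces the real-residue condition of those works.
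The primitive $m_k(|z|^2)/z$ behind \eqref{eq:central} occurs, up to a
constant, in \cite[\S4.2]{Ramos}, where it serves to prove rigidity.

\smallskip
\noindent\emph{Conjugate functions and analytic discs.}
Describing a star-shaped curve by its log-radius and the conjugate function
goes back to Theodorsen \cite{Theodorsen}. Our equation
\eqref{eq:bishop} is of the type introduced by Bishop \cite{Bishop} to attach
analytic discs to real submanifolds. Such discs were related to weighted
Hele--Shaw flow by Ross and Witt Nystr\"om \cite{RWN}, and the outer factor of
the Riemann map is used by Graven and Makarov \cite{GM} to study quadrature
domains with radial weights. No theorem from the works in this subsection is
used in our proofs.

\subsection{Organization}

Section~\ref{sec:prelim} lists the standard facts we use and describes the
curves. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
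Section~\ref{sec:comments}, which is not needed for that proof, contains
Theorem~\ref{thm:infinite} and two further consequences of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\T=\{|\zeta|=1\}$ and $\mathrm d\mu=e^{-\pi|z|^2}\mathrm dA$, where
$\mathrm dA$ is area measure. The Bargmann--Fock space $\cF$ consists of the
entire functions in $L^2(\mu)$, with inner product
$\langle G,F\rangle=\int G\overline F\dd\mu$. For $k\ge0$, put
\[
e_k(z)=\Bigl(\frac{\pi^k}{k!}\Bigr)^{1/2}z^k,
\qquad
m_k(t)=\frac{\pi^{k+1}}{k!}\int_0^tx^ke^{-\pi x}\dd x .
\]
Thus $m_k(t)$ is $t^{k+1}$ times an entire function, $m_0(t)=1-e^{-\pi t}$, and
\begin{equation}\label{eq:mprime}
m_k'(|z|^2)=\pi|e_k(z)|^2e^{-\pi|z|^2}.
\end{equation}

\subsection{Main technical inputs}

Besides Green's formula and the residue theorem, we use two textbook results.

\begin{itemize}
\item \emph{The Bargmann transform} \cite{Bargmann}, \cite[\S3.4]{Grochenig}.
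The $e_k$ form an orthonormal basis of $\cF$. The unitary map
$L^2(\R)\to\cF$ with $h_k\mapsto e_k$ carries $\cL_U$ to the self-adjoint
operator, also denoted $\cL_U$, given by
$\langle\cL_UG,F\rangle=\int_UG\overline F\dd\mu$.

\item \emph{The analytic implicit-function theorem} \cite[\S4.5]{BT}.
Let $X,Y$ be real Banach spaces, and let $T$ be a real-analytic map from a
neighborhood of $(0,0)\in X\times Y$ to $Y$. If $T(0,0)=0$ and $D_yT(0,0)$ is
invertible, then there is a real-analytic map $x\mapsto y(x)$, defined near
$0$, with $y(0)=0$ and $T(x,y(x))=0$.
\end{itemize}

\subsection{Curves near the circle}

Let $W$ be the space of functions $v=\sum_{n\in\Z}v_n\zeta^n$ on $\T$ with
\[
\|v\|=\sum_{n\in\Z}2^{|n|}|v_n|<\infty .
\]
It is a Banach algebra, since $2^{|n+m|}\le2^{|n|}2^{|m|}$. Complex conjugation
is an isometry of $W$, and we write $W_\R$ for the real-valued elements. The
Hilbert transform $H\zeta^n=-i\operatorname{sgn}(n)\zeta^n$ is bounded on $W$
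and preserves $W_\R$. The function
\[
Sv:=v+iHv=v_0+2\sum_{n\ge1}v_n\zeta^n
\]
extends holomorphically to $|\zeta|<2$, and $Sv(0)=v_0$ is real when
$v\in W_\R$. For $u\in W_\R$, define
\[
\Phi_u(\zeta)=R\zeta e^{Su(\zeta)},\qquad|\zeta|<2 .
\]

\begin{lemma}\label{lem:curve}
If $u\in W_\R$ and $\|u\|<1$, then $\Phi_u|_\T$ is a positively oriented
parametrization of the boundary of a domain
$\{se^{i\theta}:0\le s<\rho(\theta)\}$, with $\rho$ positive, $2\pi$-periodic
and real-analytic. If $u$ depends real-analytically on $a\in\C^N$, then $\rho$
is jointly real-analytic in $(a,\theta)$.
\end{lemma}

\begin{proof}
The point $\Phi_u(e^{it})$ has modulus $Re^{u(e^{it})}$ and argument
$\theta(t)=t+Hu(e^{it})$. We have $\theta(t+2\pi)=\theta(t)+2\pi$ and
$|\theta'-1|\le\sum|n||u_n|\le\|u\|<1$. Hence $\theta$ is increasing and has a
real-analytic inverse $t(\theta)$, and
$\rho(\theta)=R\exp u(e^{it(\theta)})$.

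The norm of $W$ dominates the supremum on the annulus $\frac12<|\zeta|<2$. So
if $u$ is real-analytic in $a$, then $u(e^{it})$ and $Hu(e^{it})$ are jointly
real-analytic in $(a,t)$. The inverse function theorem for
$(a,t)\mapsto(a,\theta)$ gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The boundary formula}

Set $a_0=1$ and
\[
F=\sum_{k=0}^Na_ke_k,
\qquad
E_a(z)=\sum_{k=0}^N\overline{a_k}\,\frac{m_k(|z|^2)-\lambda}{e_k(z)}
\quad(z\ne0).
\]
Then $F$ is the Bargmann transform of $f_a$, and $F(0)=1$.

\begin{lemma}\label{lem:boundary}
Let $U\ni0$ be the interior of a smooth Jordan curve. For every $G\in\cF$,
\begin{equation}\label{eq:boundary}
\langle(\cL_U-\lambda)G,F\rangle
=\frac1{2\pi i}\oint_{\partial U}G(z)E_a(z)\,\frac{\mathrm dz}{z}.
\end{equation}
\end{lemma}

\begin{proof}
The function $m_k(|z|^2)/(ze_k(z))$ is $\bar z^{k+1}$ times an entire function
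of $|z|^2$, so it is smooth on $\C$. By \eqref{eq:mprime}, its
$\partial_{\bar z}$-derivative is $\pi\overline{e_k(z)}e^{-\pi|z|^2}$. Green's
formula $\oint_{\partial U}g\dd z=2i\int_U\partial_{\bar z}g\dd A$ and the
residue theorem give, respectively,
\[
\frac1{2\pi i}\oint_{\partial U}\frac{G(z)\,m_k(|z|^2)}{ze_k(z)}\dd z
=\int_UG\,\overline{e_k}\dd\mu,
\qquad
\frac1{2\pi i}\oint_{\partial U}\frac{G(z)}{ze_k(z)}\dd z
=\langle G,e_k\rangle .
\]
This proves \eqref{eq:central}. Multiply by $\overline{a_k}$ and sum over $k$.
\end{proof}

\subsection{Construction of the domain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: one real equation.}
For $u\in W_\R$ we have $|\Phi_u|^2=R^2e^{2u}$ on $\T$. The restriction of
$E_a\circ\Phi_u$ to $\T$ is therefore
\begin{equation}\label{eq:E}
\mathcal E(a,u)=\sum_{k=0}^N\frac{\overline{a_k}}{e_k(R)}\,
\zeta^{-k}e^{-kSu}\bigl(m_k(R^2e^{2u})-\lambda\bigr).
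\end{equation}
Entire functions act analytically on the Banach algebra $W$ through their power
series, so $\mathcal E\colon\C^N\times W_\R\to W$ is real-analytic. Consider
the equation
\begin{equation}\label{eq:bishop}
T(a,u):=\Re\mathcal E(a,u)+H\bigl(\Im\mathcal E(a,u)\bigr)=0 .
\end{equation}
The map $T\colon\C^N\times W_\R\to W_\R$ is also real-analytic. When
$a_1=\dots=a_N=0$, only the real term $k=0$ remains in \eqref{eq:E}, and
\[
T(0,u)=1-\lambda-\exp(-\pi R^2e^{2u})=2\pi R^2(1-\lambda)\,u+O(\|u\|^2).
\]
The implicit-function theorem gives $\varepsilon_0>0$ and a real-analytic
solution $u=u(a)$ of \eqref{eq:bishop} for $\max_{k\ge1}|a_k|<\varepsilon_0$,
with $u(0)=0$ and $\|u(a)\|<1$. Let $U=U_a$ be the domain bounded by
$\Phi_u(\T)$. By Lemma~\ref{lem:curve}, it has the form required in the
theorem.

\medskip
\noindent\textbf{Step 2: one residue.}
Put $v=\Im\mathcal E(a,u)\in W_\R$. Equation \eqref{eq:bishop} says that, on
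$\T$,
\[
E_a\circ\Phi_u=-Hv+iv=iSv .
\]
Substitute $z=\Phi_u(\zeta)$ in \eqref{eq:boundary}. Since $\Phi_u$, $Su$ and
$Sv$ are holomorphic in $|\zeta|<2$ and $\Phi_u(0)=0$, we get, for every
$G\in\cF$,
\begin{equation}\label{eq:residue}
\langle(\cL_U-\lambda)G,F\rangle
=\frac1{2\pi i}\oint_\T G(\Phi_u(\zeta))\,iSv(\zeta)
\Bigl(\frac1\zeta+(Su)'(\zeta)\Bigr)\dd\zeta
=iv_0\,G(0).
\end{equation}

\medskip
\noindent\textbf{Step 3: self-adjointness.}
Take $G=F$ in \eqref{eq:residue}. The left side is real, while the right side
is $iv_0$ with $v_0\in\R$. Hence $v_0=0$. Now \eqref{eq:residue} reads
$\langle G,(\cL_U-\lambda)F\rangle=0$ for all $G\in\cF$. Thus
$\cL_UF=\lambda F$, that is, $\cL_Uf_a=\lambda f_a$.
\end{proof}

\section{Comments and Generalizations}\label{sec:comments}

\subsection{Infinite Hermite expansions}\label{ssec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
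Fix $1<\kappa<R/r$, and replace the weight $2^{|n|}$ in the definition of $W$
by $\kappa^{|n|}$. Then $Sv$ is holomorphic in $|\zeta|<\kappa$, and the first
claim of Lemma~\ref{lem:curve} holds for small $\|u\|$, because
$\sum|n||u_n|\le C_\kappa\|u\|$. Put $c_k=\overline{a_k}/e_k(r)$, so that
\eqref{eq:norm} says $\|c\|_{\ell^1}<\varepsilon$. In place of \eqref{eq:E} we
have
\[
\mathcal E(c,u)=m_0(R^2e^{2u})-\lambda
+\sum_{k\ge1}c_k\Bigl(\frac rR\,\zeta^{-1}e^{-Su}\Bigr)^k
\bigl(m_k(R^2e^{2u})-\lambda\bigr).
\]
Each term is a holomorphic function of $(c,u)\in\ell^1\times W$, where $u$ may
now be complex. Choose $\delta>0$ with $q:=(\kappa r/R)e^{2\delta}<1$. Since
$\|Su\|\le2\|u\|$, we have $\|(r/R)\zeta^{-1}e^{-Su}\|\le q$ for
$\|u\|<\delta$. Moreover, for $w\in W$,
\[
\|m_k(w)\|
=\Bigl\|\frac{(\pi w)^{k+1}}{k!}\int_0^1x^ke^{-\pi xw}\dd x\Bigr\|
\le\frac{(\pi\|w\|)^{k+1}}{(k+1)!}\,e^{\pi\|w\|}\le e^{2\pi\|w\|}.
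\]
The $k$th term is thus $O(q^k)$, uniformly for $\|c\|_{\ell^1}<1$ and
$\|u\|<\delta$. So $\mathcal E$ is holomorphic there, as a uniform limit of
holomorphic maps, and Step~1 applies with $\ell^1$ in place of $\C^N$. It gives
a solution $u(c)$ that tends to $0$ with $c$.

The numbers $e_k(r)$ are bounded, so $\sum|a_k|<\infty$ and the partial sums of
$F=1+\sum_{k\ge1}a_ke_k$ converge in $\cF$. The partial sums of $E_a$ converge
uniformly on $\partial U$, by the estimate above. Hence \eqref{eq:boundary}
holds for $F$, and Steps~2 and~3 apply unchanged.
\end{proof}

The decay in \eqref{eq:norm} is close to necessary. Suppose that
$U\subset\{|z|<M\}$ and that $F=\sum a_ke_k\in\cF$ satisfies
$\cL_UF=\lambda F$. Since $\mu$ is a probability measure,
\[
\lambda|a_k|=\Bigl|\int_UF\,\overline{e_k}\dd\mu\Bigr|
\le\|F\|_{\cF}\,e_k(M).
\]
If $R<M<r$, the coefficients $a_k=\eta k^{-2}e_k(r)$, $k\ge1$, violate this
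bound for every $\eta>0$, although they satisfy \eqref{eq:norm} for small
$\eta$. So Theorem~\ref{thm:infinite} is false for $r>R$.

\subsection{The first variation}

For $k\ge1$ and $b\in\C$, the map $\Re+H\Im$ sends $\bar b\zeta^{-k}$ to
$2\Re(b\zeta^k)$. Differentiating \eqref{eq:bishop} at $a=0$ therefore gives
\[
\rho(a,\theta)=R+\frac1{\pi R(1-\lambda)}\sum_{k=1}^N
\frac{\lambda-m_k(R^2)}{e_k(R)}\,\Re\bigl(a_ke^{ik\theta}\bigr)+O(|a|^2),
\]
where $\lambda-m_k(R^2)=(1-\lambda)\sum_{j=1}^k(\pi R^2)^j/j!>0$. To first
order, $h_k$ moves the boundary by a nonzero harmonic of order $k$. The case
$k=2$ is the deformation used in \cite[\S5]{Ramos}.

\subsection{Other models}

An extension to the wavelet setting is suggested in \cite[\S8.2]{Ramos}, and
the relevant function spaces are the weighted Bergman spaces (see \cite{AD}).
The proof of Theorem~\ref{thm:main} applies to them directly. Let $\alpha>-1$,
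let $\mathrm d\mu=\frac{\alpha+1}{\pi}(1-|z|^2)^\alpha\mathrm dA$ on the unit
disk, let $e_k$ be the normalized monomials, and put
$m_k(t)=\int_{|z|^2<t}|e_k|^2\dd\mu$. Then $m_k(t)$ is $t^{k+1}$ times a
function holomorphic in $|t|<1$. Formula \eqref{eq:mprime} holds with the new
density in place of $e^{-\pi|z|^2}$, so Lemma~\ref{lem:boundary} holds whenever
$\overline U$ lies in the unit disk.

Define $R\in(0,1)$ by $m_0(R^2)=\lambda$, and consider only those $u$ with
$Re^{\|u\|}<1$. Then \eqref{eq:E} is real-analytic, $\Phi_u$ maps the closed
unit disk into the open one, and $D_uT(0,0)$ is multiplication by
$2R^2m_0'(R^2)>0$. Steps~1--3 now show that, for small $a\in\C^N$, the
polynomial $1+\sum_{k=1}^Na_ke_k$ is an eigenfunction, with eigenvalue
$\lambda$, of the Bergman--Toeplitz operator with symbol $\mathbf 1_{U_a}$,
where $U_a$ is a real-analytic perturbation of $\{|z|<R\}$.

\end{document}
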